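\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Db}{\mathsf D^{\mathsf b}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\newcommand{\dg}[1]{\langle #1\rangle}
\newcommand{\XX}{\mathbb X}
\newcommand{\KK}{\mathcal K}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{liste}[equation]{List}

\title{The piecewise hereditary Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which algebras $k\mathbb A_n/J$ are piecewise hereditary, for every field $k$ and every admissible ideal $J$. Up to two elementary derived equivalences of Fosse, Oppermann and Stai, they are the algebras whose relations overlap in at most one arrow, together with one two-parameter family of algebras with three relations. The derived categories that occur are those of quipu quivers and of weighted projective lines of type $(2,p,q)$.

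We also show that finitely many examples account for all Nakayama algebras $k\mathbb A_n/J$ which are not piecewise hereditary.
\end{abstract}

\maketitle

\section{Introduction}

A finite dimensional algebra is \textbf{piecewise hereditary} if its bounded derived category is that of a hereditary abelian category. The quiver of such an algebra has no oriented cycles. So among Nakayama algebras only the quotients $k\mathbb A_n/J$ of a linearly oriented path algebra are candidates, and the problem is to decide which ideals $J$ qualify.

For powers of the radical this was done by Happel and Seidel \cite{HS}, and again by Lenzing, Meltzer and Ruan \cite{LMR}. Algebras with non-negative Euler form fall under Br\"ustle's classification of derived tame tree algebras \cite{Br}. Fosse \cite{Fo} treated \textbf{almost separate} relations, meaning that any two of them share at most one arrow. Such algebras are derived equivalent to path algebras of \textbf{quipus}, the trees of maximal degree at most three whose branch vertices lie on a path.

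In the opposite direction, Fosse, Oppermann and Stai \cite{FOS} found a number of algebras which are not piecewise hereditary, and extended them to two infinite families. They also gave two operations that preserve the derived category: adding or removing a relation of length two, and double tilting mutation. They left the general classification open.

\subsection*{Summary of results}

We show that these two operations suffice for a complete answer. For $p,q\ge3$ let $C(p,q)$ be the quotient of $k\mathbb A_{p+q+1}$ by the three relations
\[1\dashrightarrow 4,\qquad 2\dashrightarrow p+3,\qquad p\dashrightarrow p+q+1 .\]

\begin{thmA}
Let $k$ be any field and $J$ an admissible ideal. The following are equivalent for $\Lambda=k\mathbb A_n/J$.
\begin{enumerate}
\item $\Lambda$ is piecewise hereditary.
\item By double tilting mutations, and by adding and removing relations of length two, $\Lambda$ can be turned into an algebra with almost separate relations or into some $C(p,q)$.
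\item $\Lambda$ is derived equivalent to the path algebra of a quipu or to a canonical algebra of type $(2,p,q)$.
\end{enumerate}
\end{thmA}

The operations are explicit and do not change $n$, so (2) is a finite combinatorial test which does not depend on $k$.

Our second result shows that the method of \cite{FOS}, which is to spread a few examples by derived equivalences and insertion of vertices, can reach every negative case.

\begin{thmB}
There is a finite set of non-piecewise hereditary algebras such that every non-piecewise hereditary $k\mathbb A_n/J$ can be turned into one of them by the operations in Theorem A and by passing to idempotent subalgebras.
\end{thmB}

We do not determine this set explicitly.

Section~\ref{sec:moves} sets up the derived equivalences and Section~\ref{sec:obstructions} the obstructions. In Section~\ref{sec:extensions} we classify the algebras which remain piecewise hereditary when either a relation of length three or an arbitrarily long tail is attached at one end. In a counterexample to Theorem A, every subalgebra of tubular or wild canonical type must then contain both ends of the quiver. Section~\ref{sec:classification} derives a contradiction from this.

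\subsection*{Notation and conventions}

From now on the vertices are $0,\dots,N+1$, and we call $1,\dots,N$ the \textbf{points}. We record each minimal relation by the interval of points it passes through. A Nakayama algebra is then the same as a \textbf{diagram}: a list of intervals $I_j=[a_j,b_j]\subseteq[1,N]$, $1\le j\le r$, ordered from left to right, none containing another. The $a_j$ are the \textbf{starts} and the $b_j$ the \textbf{ends}. We put
\[x_j=a_{j+1}-a_j,\qquad y_j=|I_j\cap I_{j+1}|,\qquad z_j=b_{j+1}-b_j,\]
and let $h$ be the number of intervals meeting $I_1$, including $I_1$ itself. Relations of length two are \textbf{singletons}. A point lying in no interval is \textbf{free}.

We write $\dg{14,35}_6$ for the diagram with $N=6$ and intervals $[1,4]$, $[3,5]$, and omit the subscript if $N=b_r$. Placing two diagrams side by side gives $\Gamma\cdot\Gamma'$, and $\bullet^p$ consists of $p$ free points. The mirror image of a diagram is the opposite algebra. A diagram is
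\begin{itemize}
\item \textbf{separated} if its intervals are disjoint, that is, its relations are almost separate;
\item \textbf{split} if it is $\Gamma\cdot\Gamma'$, where both factors contain a non-singleton;
\item \textbf{short} if $a_r\le b_1+1$.
\end{itemize}

Two vertices, possibly equal, are \textbf{neighbors} if no interval lies strictly between them. The neighbors of $v$ form an interval $[g(v),f(v)]$. Here $f(v)$ is the end of the first interval starting after $v$ (or $N+1$), and $g(v)$ is the start of the last interval ending before $v$ (or $0$). The projective module $P_v$ has top $S_v$ and support $[v,f(v)]$.

For a set $S$ of vertices, the \textbf{subdiagram} $\Gamma|S$ is the corresponding idempotent subalgebra, which will always be connected. Its intervals are the minimal sets $I_j\cap S$, where $I_j$ runs over the intervals strictly between $\min S$ and $\max S$.

\section{Derived equivalences}\label{sec:moves}

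\subsection*{The moves}

Let $I=[a,b]$ be an interval of a diagram. We use three kinds of \textbf{moves}.
\begin{itemize}
\item $L_I$ is allowed if $b+1$ is not a start, and either $a=1$ or $a-1$ is a start. It adds $1$ to the starts in $[a+1,b]$ and to the ends in $[a-1,b-1]$, adjoins $I+1$ if $b<N$, and then discards non-minimal intervals.
\item $R_I$ is allowed if $a-1$ is not an end, and either $b=N$ or $b+1$ is an end. It subtracts $1$ from the ends in $[a,b-1]$ and from the starts in $[a+1,b+1]$, adjoins $I-1$ if $a>1$, and then discards non-minimal intervals.
\item A singleton may be removed, or added at a free point.
\end{itemize}
The moves $L_I$ and $R_I$ are mutually inverse; they are the double tilting mutations. By \cite[Corollary 2.1, Proposition 2.3]{FOS} all moves preserve the derived category. (The boundary cases $a=1$ of $L_I$ and $b=N$ of $R_I$ are trivial or inverse to cases stated there.)

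Diagrams connected by moves are \textbf{equivalent}, written $\sim$. They are \textbf{left equivalent} if no $L_I$ or $R_I$ with $a=1$ is needed. A left equivalence remains valid when another diagram is placed on the left. We call a diagram \textbf{standard} if it is equivalent to a separated diagram or to some
\[C(p,q)=\dg{[1,2],[2,p+1],[p,p+q-1]}.\]

\begin{proposition}[{\cite[Theorem 4.2]{Fo}}]\label{prop:quipu}
Cover the free points of a separated diagram by singletons, and let $\ell_1,\dots,\ell_s$ be the sizes of the intervals. The diagram is derived equivalent to the path algebra of the tree obtained from a path $v_0,\dots,v_{s+1}$ by attaching to $v_i$ an arm with $\ell_i-1$ further vertices, for $1\le i\le s$.
\end{proposition}

\subsection*{Two and three intervals}

We write $(p;x,y,z;q)$ for the diagram with two intervals whose points come in blocks of these sizes: free, only in $I_1$, in $I_1\cap I_2$, only in $I_2$, free. Likewise $(p;x,y,m,y',z;q)$ has three intervals with $I_1\cap I_3=\emptyset$, and $m$ points lie only in $I_2$.

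\begin{lemma}\label{lem:slide}
Suppose $x_{r-2}=1$, $z_{r-2}\ge2$, $y_{r-1}\ge1$ and $a_{r-1}\le b_1+1$, and put $z=z_{r-1}$. Adding $z$ to $b_1,\dots,b_{r-2}$ and $a_r$, and replacing $I_{r-1}$ by $I_{r-1}+(z-1)$, gives an equivalent diagram. If $y_{r-1}=1$, the diagram is equivalent to a short one.
\end{lemma}

\begin{proof}
Apply $L$ successively at $I_{r-1},I_{r-1}+1,\dots,I_{r-1}+(z-1)$. If $y_{r-1}=1$, the last interval ends up as a singleton, which we remove.
\end{proof}

\begin{lemma}
For $p,q,y\ge0$ and $x,m,y',z\ge1$ we have
\begin{align}
(p;1,y,m,y',z;q)&\sim(p;z,y+1,m,y'-1,1;q),\label{eq:slide}\\
(p;1,y,m,1,z;q)&\sim(p;z,y+1,m;q+1),\label{eq:drop}\\
(0;x,1,m,1,z;q)&\sim(m;1,x,z+1;q).\label{eq:end}
\end{align}
\end{lemma}

\begin{proof}
The first two are cases of Lemma~\ref{lem:slide}. For the third, apply $L$ at $I_1,I_1+1,\dots,I_1+(m-1)$. The intervals are now $[m,x+m]$, $[m+1,x+m+1]$, $[x+m+1,x+m+2]$ and the original $I_3$. Apply $R$ at the second of these $x$ times, and remove the singleton $\{m\}$.
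\end{proof}

\subsection*{Short diagrams}

Take a word in the letters $D$ and $U$ in which some $U$ precedes some $D$. It defines a short diagram whose vertices are the letters $D$, in order, followed by the letters $U$, in order. Letters of the same kind are neighbors, and a $U$ is a neighbor of each $D$ to its right. Deleting letters amounts to passing to a subdiagram.

The intervals correspond to the factors $DU$. If the word has $d$ letters $D$, the factor formed by the $i$-th $D$ and the $j$-th $U$ gives $[i,d+j-2]$. A short diagram with $p$ free points on the left and $q$ on the right comes from
\begin{equation}\label{eq:word}
D^{p+1}U^{z_1}D^{x_1}\cdots U^{z_{r-1}}D^{x_{r-1}}U^{q+1}D^{y},\qquad y=b_1+1-a_r .
\end{equation}

The words $WD$ and $UW$ define the same diagram. By the formula for the intervals, replacing a factor $UDU$ by $DUD$ is a move $L$. So we may calculate with words as with positive braids on three strands. With $\Delta=UDU=DUD$ we have
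\[\Delta U=D\Delta,\qquad DUD^i=U^iDU,\qquad \Delta^2=DU^2DU^2=U^2DU^2D,\]
as well as the identities obtained by swapping the letters or reading backwards. In particular $\Delta^2$ is central.

\subsection*{The algebras $C(p,q)$}

Put $\Theta_N=\dg{12,23,35,[4,N]}$ for $N\ge6$, and
\[G_1=\Theta_6,\qquad G_2=\dg{14,35}_6,\qquad G_3=\dg{12,24,46}.\]
The three $G_i$ are left equivalent. Indeed $R_{46}$ turns $G_3$ into $G_1$, while $L_{24}$, $L_{35}$ and removal of a singleton turn it into $G_2$.

\begin{lemma}\label{lem:forms}
$C(p,q)$ is equivalent to its mirror image. Moreover $C(p,q)\sim\bullet^{p-4}\cdot\Theta_{q+3}$ for $p\ge4$, and $C(3,q)\sim\Delta^3D^{q-5}$ for $q\ge5$.
\end{lemma}

\begin{proof}
The first claim is a case of Lemma~\ref{lem:slide}. For the second, apply $L$ at $[1,2],[2,3],\dots,[p-3,p-2]$. Finally, $C(3,q)$ has the word $DU^2DU^{q-2}DU=\Delta^2DUD^{q-4}$.
\end{proof}

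\begin{example}
For $m\ge5$ the algebra $k\mathbb A_{m+4}/(\rad)^m$ has the word $(DU)^4D^{m-4}=\Delta^3D^{m-5}$. So it is equivalent to $C(3,m)$.
\end{example}

A vector $w=\sum w_v[P_v]$ in the rational Grothendieck group is \textbf{radical} if it lies in the radical of the symmetrized Euler form. Explicitly, this means that
\begin{equation}\label{eq:radical}
w_v+\sum_{u=g(v)}^{f(v)}w_u=0\quad\text{for all vertices } v.
\end{equation}

\begin{liste}\label{list:radical}
Solving \eqref{eq:radical} gives the following radical vectors.
\[\begin{array}{ll}
G_1 & t\,(0,1,-1,-1,1,1,0,-1)\\
G_2 & t\,(0,1,1,-1,-1,-1,1,1)\\
G_3 & t\,(0,1,-1,-1,0,1,1,-1)\\
\bullet^2\cdot G_2 & (s,s,s,t-s,t-s,-s-t,-s-t,2s-t,t,t)\\
\Theta_7 & (-t,s+t,t-s,-s-2t,s,s,t,t,-s-t)\\
C(4,4)=\dg{12,25,47} & (s,t-s,-s-t,-t,s,s,t,t,-s-t)
\end{array}\]
\end{liste}

Suppose $\Db(\Gamma)\simeq\Db(\coh\XX)$ for a weighted projective line $\XX$ \cite{GL1}. The class $w$ of a simple sheaf at an ordinary point is radical, and $w_v=\langle w,S_v\rangle$ is the rank of $S_v$, up to sign. By \textbf{doubling} a vertex we mean inserting next to it a new vertex with the same neighbors. The next lemma is a form of the familiar insertion of weights; compare the use of ranks of simple modules in \cite{LMR}.

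\begin{lemma}\label{lem:double}
Suppose that $S_v$ has rank zero and that $\Gamma\setminus v$ is connected. Then $S_v$ is a shift of a simple sheaf. Deleting $v$ lowers the weight of its support by one, and doubling $v$ raises this weight by one.
\end{lemma}

\begin{proof}
We may assume that $S_v$ is an exceptional torsion sheaf. Its left perpendicular category $\Db(\Gamma\setminus v)$ is connected, so $S_v$ is simple. The perpendicular category of an exceptional simple sheaf is obtained by lowering its weight \cite{GL2}.

Let $\XX'$ be obtained by raising that weight. Identify $\coh\XX$ with $E^\perp\subseteq\coh\XX'$, preserving ranks, where $E$ is simple and there is a non-split sequence $0\to\tau E\to S_v\to E\to0$. By Serre duality $\Hom^*(P_i,\tau E)=0$, so $\Hom^*(P_i,E)=\Hom^*(P_i,S_v)$ for all $i$. Complete a non-zero map $P_v\to E$ to a triangle $E[-1]\to P'\to P_v\to E$.

The map $P'\to P_v$ induces isomorphisms on $\Hom^*(-,P_i)$ for all $i$, and on $\Hom^*(P_i,-)$ for $i\ne v$. Also $\Hom^*(P_v,P')=0$ and $\Hom^*(P',P')=k$. So $P'\oplus\bigoplus_iP_i$ is a tilting complex on $\XX'$ whose endomorphism algebra is $\Gamma$ with $v$ doubled.
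\end{proof}

The simple modules of the new algebra are $E$, $\tau E$ and the $S_i$ with $i\ne v$. Hence the lemma can be iterated.

\begin{proposition}\label{prop:type}
$C(p,q)$ is derived equivalent to the weighted projective line, and hence to the canonical algebra, of type $(2,p,q)$.
\end{proposition}

\begin{proof}
Applying $R_{14}$ twice to $G_2$ gives $\dg{14}_6$. So $\Theta_6$ has type $\widetilde E_7$, which corresponds to the weights $(2,3,4)$. By List~\ref{list:radical} its simple modules $S_0$ and $S_6$ have rank zero.

Deleting $0$ gives $\dg{12,24,35}\sim\dg{24}_5$, of type $\widetilde E_6$ and weights $(2,3,3)$. Deleting $6$ gives $\dg{12,23,45}\sim\dg{12,45}$, of type $\widetilde D_6$ and weights $(2,2,4)$. Doubling these two vertices repeatedly therefore shows that $\bullet^{p-4}\cdot\Theta_{q+3}$ has weights $(2,p,q)$. Finally $C(3,q)=\Theta_{q+3}\setminus0$.
\end{proof}

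This section is valid over any field. It proves (2)$\Rightarrow$(3) in Theorem A, and (3)$\Rightarrow$(1) is clear.

\section{Obstructions}\label{sec:obstructions}

It remains to show that piecewise hereditary diagrams are standard. By Happel and Reiten \cite{Ha2,HR}, such a diagram is derived equivalent to a hereditary or a canonical algebra. Its Euler form is unimodular, so the indecomposable projectives of that algebra have endomorphism ring $k$. Thus the algebra stays hereditary or canonical over $\overline k$, and we may assume from now on that $k$ is algebraically closed.

An indecomposable object is \textbf{directing} if it lies on no cycle of non-zero non-isomorphisms between indecomposables. We use the following standard facts.
\begin{itemize}
\item[(H1)] A piecewise hereditary diagram is either of \textbf{quiver type}, that is derived equivalent to a path algebra $kQ$, or derived equivalent to $\coh\XX$ with $\XX$ tubular or wild. These cases exclude each other \cite{Ha2}.
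\item[(H2)] Subdiagrams inherit being piecewise hereditary \cite[Proposition 4.1]{FOS}. As iterated perpendicular categories, they also inherit being of quiver type \cite{GL2}.
\item[(H3)] The directing objects of $\Db(kQ)$ are the $\tau^iP[j]$ with $P$ indecomposable projective. The remaining Auslander--Reiten components, and all components for tubular or wild $\XX$, are tubes or of shape $\mathbb ZA_\infty$ \cite{Ha1,Ke,GL1,LP}.
\item[(H4)] For wild $\XX$ the symmetrized Euler form has a radical of rank one and exactly one negative square. For tubular $\XX$ it is positive semidefinite with a radical of rank two, and autoequivalences act transitively on the rational lines in the radical \cite{LP,LM}.
\end{itemize}

\begin{liste}[{\cite[Examples 3.14, 3.17, 3.18]{FOS}}]\label{list:bad}
The following diagrams are not piecewise hereditary, since each has a projective $P$ with $\tau^iP\cong P[j]$ for some $i,j\ge1$.
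\begin{align*}
Z_1&=(1;2,3,2;1), & Z_2&=\dg{13,25,47,68},\\
Z_3&=\dg{12,24,36,57,78}, & Z_4&=\dg{14,36,58}=DU^2D^2U^2D^2U.
\end{align*}
\end{liste}

\subsection*{Forks}

We say that $\Gamma$ \textbf{admits a fork} if $\dg{12}\cdot\Gamma$ is piecewise hereditary. It \textbf{admits tails} if $\bullet^p\cdot\Gamma$ is piecewise hereditary for all $p$. Both properties are preserved by left equivalence, and pass to subdiagrams containing the vertex $0$.

\begin{lemma}\label{lem:fork}
None of $F=\dg{12,23,45}$, $H=\dg{13,34,46,78}$ and the $G_i$ admits a fork.
\end{lemma}

\begin{proof}
Suppose $\Lambda=\dg{12}\cdot\Gamma$ is piecewise hereditary, and let $M=\rad P_0$, which has support $\{1,2\}$. The Serre functor $\nu$ of $\Db(\Lambda)$ satisfies $\nu P_0=S_0$ and $\nu S_1=S_2[1]$. So there are almost split triangles
\[S_0[-1]\to M\to P_0\to S_0\qquad\text{and}\qquad S_2\to M\to S_1\to S_2[1].\]
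In a tube or in $\mathbb ZA_\infty$, no indecomposable is the whole middle term of two different meshes. Hence $M$ is directing.

Over $\Lambda\setminus0$ the module $M$ is the injective at $2$. So $P_2$ is directing in $\Db(\Lambda\setminus0)$, and therefore in its subcategory $\Db(\Gamma)$, where it is the projective at the first vertex. If $\Gamma$ has quiver type $Q$, taking the perpendicular category and using (H3) shows that the type of $\Gamma\setminus0$ is $Q$ with a vertex removed.

This fails in all three cases, by Proposition~\ref{prop:quipu}. The diagram $F$ has type $\widetilde D_6$, whereas $F\setminus0=\dg{12,34}$ has type $\widetilde D_5$. The diagram $G_2$ has type $\widetilde E_7$, whereas $G_2\setminus0=\dg{24}_5$ has type $\widetilde E_6$.

Finally, $R_{13},L_{24},R_{35}$ turn $H$ into $\dg{23,35,78}$, and $H\setminus0=\dg{23,35,67}$. In both, add $\{1\}$, apply $L_{23}$ and $L_{34}$, remove $\{5\}$, and apply $R_{13}$ twice. This gives $\dg{13,78}$ and $\dg{13,67}$. The corresponding trees have exactly two branch vertices, at distance $4$ and $3$ respectively.
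\end{proof}

\subsection*{Cores}

A \textbf{core} is a diagram which is not of quiver type. By (H2), a diagram containing a core is a core. By Proposition~\ref{prop:type}, so is $C(p,q)$ whenever $\frac1p+\frac1q\le\frac12$. This covers $C(4,4)$, $\Theta_7$, $\Delta^3D$ and $\bullet^2\cdot G_2=D^3UD^2U^2D^2$.

\begin{lemma}\label{lem:cores}
The following are cores.
\begin{gather*}
Y_1=\dg{12,24,36,47},\quad Y_2=\dg{12,24,46,58},\quad Y_3=\dg{12,24,46,67}_8,\\
Y_4=\dg{13,25,37,49},\quad Y_5=\dg{12,24,36,67,79},\\
Y_6=\dg{12,24,36,57,69},\quad Y_7=\dg{12,24,36,57,68}_9.
\end{gather*}
\end{lemma}

\begin{proof}
We remove singletons without comment. The move $L_{47}$ turns $Y_1$ into $C(4,4)$, and $L_{58}^2$ turns $Y_2$ into $C(5,4)$. The moves $L_{12},R_{23},L_{36}^3$ turn $Y_3$ into $\bullet^2\cdot G_2$. The word of $Y_4$ is $DU^2DU^2DU^2DU=\Delta^3UD$, which contains $\Delta^3D$.

Applying $L_{79}^2$ to $Y_5$, or $L_{68},L_{79}$ to $Y_7$, gives $\dg{12,24,38,79}$. Then $L_{38}^2$ gives $\dg{14,26,38}_9$, with word $U^2DU^2DU^2DU^2$. Applying $L_{69}^2,L_{38}^3$ to $Y_6$ gives $\dg{15,27,38}_9$, with word $U^3DU^2DUDU^2$. Both words equal $\Delta^3DU$.
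\end{proof}

\begin{lemma}\label{lem:radical}
Let $\Gamma$ be piecewise hereditary and $\Gamma|S$ a core. Then some non-zero radical vector $w$ of $\Gamma|S$, extended by zero, is radical for $\Gamma$. If its entry at the vertex $0$ of $\Gamma$ vanishes, then $\Gamma$ admits tails.
\end{lemma}

\begin{proof}
Both diagrams belong to tubular or wild weighted projective lines. If $\Gamma$ is tubular, every isotropic vector is radical. Suppose $\Gamma$ is wild. By (H4) the real Grothendieck group of $\Gamma|S$ contains a totally isotropic plane. A non-degenerate form with one negative square has no such plane, so this plane contains the radical of $\Gamma$. This proves the first claim.

By (H4) we may take $w$ to be proportional to the class of an ordinary simple sheaf. If $w_0=0$, then Lemma~\ref{lem:double} lets us double the vertex $0$ repeatedly.
\end{proof}

We will exploit such a vector as follows. For a vertex $v\notin S$, equation \eqref{eq:radical} says that the entries of $w$ at the neighbors of $v$ sum to zero. In particular, suppose $u\in S$ has a \textbf{twin}, meaning a vertex outside $S$ with the same neighbors in $S$. Then $w_u=0$.

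\section{Extensions at one end}\label{sec:extensions}

\subsection*{Left minimal diagrams}

Call a diagram \textbf{left minimal} if $(f(0),f(1),\dots)$ is lexicographically minimal in its left equivalence class. Adding a singleton decreases this sequence, and so does $R_{[a,b]}$ for $a>1$. Hence a left minimal diagram has no free points, and it satisfies:
\begin{equation}\label{eq:minimal}
\text{if $j\ge2$ and $a_j-1$ is not an end, then $j<r$ and $z_j\ge2$.}
\end{equation}

\begin{lemma}\label{lem:free}
Suppose $a_1=1$. Let $[a,b]$ be an interval such that $a\le b_1+1$, the point $a-1$ is a start, and no start lies in $[b_1+2,b+1]$. Then the point $1$ is free in some left equivalent diagram.
\end{lemma}

\begin{proof}
The move $L_{[a,b]}$ is allowed. It increases $b_1$ and lengthens the interval starting at $a-1$, and it preserves the hypotheses until that interval is discarded. If $a=2$, repeat it until this happens.

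If $a>2$, repeat it until that interval is $[a-1,b-1]$, and then apply $R_{[a-1,b-1]}$. This lowers $b_1$ and the starts in $[a,b]$ by one, and afterwards $a-2$ is a start. So the hypotheses hold for $[a-1,b-1]$, and we conclude by induction on $a$.
\end{proof}

\begin{lemma}\label{lem:cases}
Let $\Gamma$ be left minimal with $h\ge2$. Then $r>h$ and $z_2,\dots,z_h\ge2$, and one of the following holds.
\begin{itemize}
\item[(a)] $b_1+2\le a_{h+1}\le b_h$, and $\Gamma|S=G_3$ for
\[S=\{0,\,a_h-1,\,b_1,\,b_1+1,\,b_h,\,b_{h+1}-1,\,b_{h+1},\,b_{h+1}+1\}.\]
\item[(b)] $a_{h+1}=b_1+1$, $r\ge h+2$, $y_{h+1}\ge2$, and $\Gamma|S=G_1$ for
\[S=\{0,\,a_h-1,\,b_1,\,b_1+1,\,b_{h+1}-1,\,b_{h+1},\,b_{h+2},\,b_{h+2}+1\}.\]
\item[(c)] $a_{h+1}=b_1+1$, $x_1,y_1\ge2$, and $\Gamma|S=G_2$ for
\[S=\{0,\,1,\,2,\,b_1-1,\,b_1,\,b_2,\,b_2+1,\,b_2+2\}.\]
\item[(d)] $H'=\dg{13,34,46,67,79}$ is a subdiagram containing $0$.
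\item[(e)] $\Gamma$ is split, and $F$, $\dg{11}\cdot F$ or $H$ is a subdiagram containing $0$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{eq:minimal}. Suppose $a_{h+1}\ge b_1+2$. Then either (a) holds or $a_{h+1}=b_h+1$. In the latter case the set in (a), without $b_h$, gives $F$, so (e) holds.

Now suppose $a_{h+1}=b_1+1$ and that (b) fails. Then no start lies in $[b_1+2,b_{h+1}-1]$. By minimality the point $1$ cannot be made free, since covering it by a singleton would lower $f(0)$. So Lemma~\ref{lem:free}, applied to $I_2$, gives $x_1\ge2$. If $y_1\ge2$ we are in case (c).

Otherwise $a_2=b_1$ and $h=2$. Lemma~\ref{lem:free} must not apply to $I_3$, even after a singleton is removed. So $I_4$ exists, is not a singleton, and starts at $b_3$ or $b_3+1$. Put $T=\{0,1,2,b_1,b_2,b_3-1,b_3,b_4\}$. If $a_4=b_3+1$, then $T\cup\{b_4-1,b_4+1\}$ gives $H$, so (e) holds.

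If $a_4=b_3$, then $r\ge5$ and $z_4\ge2$ by \eqref{eq:minimal}. For $a_5\le b_4$ the set $T\cup\{b_5-1,b_5,b_5+1\}$ gives $H'$. For $a_5=b_4+1$ the same set without $1,2,b_2$ gives $\dg{11}\cdot F$, so (e) holds.
\end{proof}

For case (d) we record that
\begin{equation}\label{eq:Hprime}
L_{79}^2H'=\dg{13,34,48,79},\ \text{which restricts to $G_1$ on }\{0,2,3,4,7,8,9,10\}.
\end{equation}

\subsection*{Attaching a fork}

Suppose $\Gamma'\cdot\Gamma$ is piecewise hereditary and $\Gamma'$ contains a non-singleton. Then $\Gamma$ admits a fork. To see this, remove the singletons of $\Gamma'$, let $[a,b]$ be its last interval, and keep only $a-1,a,b$ among the vertices preceding the points of $\Gamma$. In particular, if a product $\Gamma''\cdot\Gamma$ admits a fork, then so does $\Gamma$.

\begin{proposition}\label{prop:fork}
A diagram which admits a fork is left equivalent to a separated one.
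\end{proposition}

\begin{proof}
We use induction on $N$ and assume that the diagram is left minimal. Lemma~\ref{lem:fork} and \eqref{eq:Hprime} exclude every case of Lemma~\ref{lem:cases}. So $h=1$, and the diagram is $\dg{I_1}\cdot\Gamma$. Now apply the induction hypothesis to $\Gamma$.
\end{proof}

\begin{corollary}\label{cor:split}
A split piecewise hereditary diagram is equivalent to a separated one.
\end{corollary}

\begin{proof}
Write it as $\Gamma'\cdot\Gamma$, with a non-singleton in each factor. By Proposition~\ref{prop:fork} we can make $\Gamma$ separated without changing $\Gamma'$. The new $\Gamma$ still has a non-singleton: otherwise it would be of type $A$, while the old one has the subdiagram $\dg{12}$ of type $D_4$. So the mirror argument applies to $\Gamma'$.
\end{proof}

\begin{remark}
Overlapping relations may occur in the middle of such a diagram. For example $\dg{12,45,56,67,[9,10]}$ becomes separated after $L_{56}$, and is therefore piecewise hereditary. This shows that \cite[Corollary 5.4]{FOS} needs additional hypotheses, such as those of the proposition preceding it. We use neither of these two statements.
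\end{remark}

\subsection*{Attaching tails}

\begin{proposition}\label{prop:tails}
A diagram which admits tails is left equivalent to one which is separated, split, or of the form $\bullet^p\cdot\Theta_M$. In particular it is standard.
\end{proposition}

\begin{proof}
The last claim follows from the first, by Corollary~\ref{cor:split} and Lemma~\ref{lem:forms}. For the first we use induction on $N$, and assume that $\Gamma$ is left minimal and neither separated nor split. If $I_1$ is a singleton, then $\Gamma$ is left equivalent to $\bullet\cdot\Gamma'$, where $\Gamma'$ admits tails, and induction applies. Otherwise $h\ge2$, and one of the cases (a)--(d) of Lemma~\ref{lem:cases} holds.

Suppose a diagram admits tails and restricts to $G_i$ on a set containing $0$. We claim that the radical vector of $G_i$, extended by zero, is radical for the whole diagram. Indeed, $\bullet^3\cdot G_i\sim C(7,3)$ is wild, so its radical is spanned by the vector of List~\ref{list:radical} preceded by three zeros. The claim follows from Lemma~\ref{lem:radical}, applied after attaching $\bullet^3$. We take $t=1$ in the list.

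In case (d) we apply this to \eqref{eq:Hprime}. The vertex $2$ has entry $1$ and has the twin $1$, which is impossible. In case (c), the neighbors in $S$ of $b_{h+1}+1\notin S$ are the last three elements of $S$. Their entries sum to $1$, which is also impossible.

In cases (a) and (b) we have $h=2$. Otherwise the neighbors in $S$ of $a_{h-1}-1\notin S$ would be the first four elements of $S$, with sum $-1$. In case (a) the point $a_3-1$ is then not an end, so $z_3\ge2$ by \eqref{eq:minimal}. Thus $b_3+2$ is a twin of $b_3+1$, which has entry $-1$.

This leaves case (b). For the same reason $a_4-1$ must be an end, so $a_4=b_2+1$. The vertices with non-zero entries have no twins, so the first four intervals are $12$, $23$, $35$ and $[4,b_4]$.

Suppose $b_4<N$. As $b_4+1$ has no twin, $b_5=b_4+1$. The entries at the neighbors of $b_5+1$ sum to zero only if $a_5=5$. Since $4$ is not an end, \eqref{eq:minimal} gives $r\ge6$ and $z_5\ge2$. There are no free points and $\Gamma$ is not split, so $6\le a_6\le b_5$. But then the entries at the neighbors of $b_6+1$ sum to $-1$. Hence $b_4=N$ and $\Gamma=\Theta_N$.
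\end{proof}

\section{The classification}\label{sec:classification}

Fix $N$, and let $\KK$ be the set of piecewise hereditary diagrams with $N$ points which are not standard. We have to show that $\KK$ is empty. It is closed under moves, and under mirror images by Lemma~\ref{lem:forms}. Every $\Gamma\in\KK$ has the following properties.
\begin{itemize}
\item[(K1)] $\Gamma$ is neither separated nor split.
\item[(K2)] If $\Gamma|S$ is a core, the vector of Lemma~\ref{lem:radical} is non-zero at $0$ and at $N+1$. In particular $0,N+1\in S$.
\item[(K3)] Let $\Gamma|S$ be a core. If $a_1=1$ and $b_1+1$ is not a start, then $b_1+1\in S$. If $b_r=N$ and $a_r-1$ is not an end, then $a_r-1\in S$.
\end{itemize}
Here (K1) is Corollary~\ref{cor:split}, and (K2) follows from Proposition~\ref{prop:tails} and its mirror image. For (K3), note that $\Gamma\setminus(b_1+1)=(L_{I_1}\Gamma)\setminus0$, and apply (K2) to $L_{I_1}\Gamma$.

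\subsection*{Short diagrams and three intervals}

\begin{lemma}\label{lem:short}
No member of $\KK$ is short.
\end{lemma}

\begin{proof}
Suppose otherwise. Choose a short member whose word \eqref{eq:word} has $p$ maximal and, subject to this, $r$ minimal. Since we may take mirror images, $q\le p$. A factor $\Delta$ after the initial $D^{p+1}$ could be moved to the front of that part of the word, which would increase $p$. Hence $x_1,\dots,x_{r-1}\ge2$ and $z_2,\dots,z_{r-1}\ge2$, and $q\ge1$ if $y\ge1$. As $Z_4$ is not a subword, either $r=2$, or $r=3$ and $z_1=1$.

Let $r=3$. If $p\ge2$, the core $D^3UD^2U^2D^2$ is a subword avoiding the last $U$, contrary to (K2). If $p=1$ and $x_1\ge3$, the identity $D^2UD^{x_1}=UDU^2D^{x_1-1}$ produces the subword $Z_4$. If $p=1$ and $x_1=2$, we use $D^2UD^2U^{z_2}=U^{z_2}D^2UD^2$, and if $p=0$ we use $DUD^{x_1}=U^{x_1}DU$. Both identities lower $r$ without changing $p$.

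So our diagram is $(p;x,y,z;q)$ with $p\ge q\ge1$ and $x\ge2$. If $y=1$, then \eqref{eq:drop} makes it equivalent to $(p+1;z,1,x;q-1)$. Hence $y\ge2$. For $p\ge2$ it contains the core $\bullet^2\cdot G_2=(2;2,2,1;1)$. By (K2) we conclude that $p\le2$ and $q=1$. Note that for every $i\ge1$ the word
\begin{equation}\label{eq:standard}
D^3UD^2U^2D^i=\Delta^3D^{i-1}
\end{equation}
is standard, by Lemma~\ref{lem:forms}.

Suppose $y=2$. By \eqref{eq:drop} and \eqref{eq:end}, the mirror image is equivalent to
\[(0;x,1,z,1,1;p)\sim(z;1,x,2;p)=D^{z+1}U^2DU^{p+1}D^x\sim D^{z+2}UD^2U^pD^x.\]
Maximality of $p$ forces $z=1$ and $p=2$, which is excluded by \eqref{eq:standard}.

So $y\ge3$, and $z=1$ since $Z_1$ is not a subdiagram. The word equals $D^pU^xDU^3D^y$, which has two free points on the right. Hence $p=2$, and $x\ge3$ by \eqref{eq:standard}. Now in the core $\bullet^2\cdot G_2$ the vertices with entries $t-s$ and $-s-t$ have twins. This gives $s=t=0$, contradicting Lemma~\ref{lem:radical}.
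\end{proof}

\begin{lemma}\label{lem:three}
Every member of $\KK$ has at least four intervals.
\end{lemma}

\begin{proof}
By (K1) and Lemma~\ref{lem:short} we need only consider $(p;x,y,m,y',z;q)$ with $x,y,m,y',z\ge1$.

Suppose $y',z\ge2$. Any choice of $1,1,1,2,2$ points from the five blocks, together with $a_1-1$ and $b_3+1$, gives the core $C(4,4)$. So $p=q=0$ by (K2), and $m=1$ by (K3). In the radical vector of List~\ref{list:radical} we have $s\ne0\ne s+t$ by (K2), so $y=1$ and $y'=2$.

If $x=1$, the diagram is $C(4,z+2)$. If $x\ge2$, then $t=s\ne0$, so $z=2$. Applying $L$ once at the first interval and twice at the last turns $(0;x,1,1,2,2;0)$ into $(0;1,x,1,2,2;0)$, which we have just excluded. So $y',z\ge2$ is impossible, and by symmetry so is $x,y\ge2$.

If $x=1$, then since $y'=1$ or $z=1$, repeated use of \eqref{eq:slide} followed by \eqref{eq:drop} leads to two intervals. The case $z=1$ is symmetric. So $x,z\ge2$ and $y=y'=1$, and $p,q\ge1$ by \eqref{eq:end} and its mirror image.

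Then $\dg{24,46,68}_9$ is a subdiagram. Add the singleton $\{1\}$ to it and apply $L_{24},L_{68}^2$, to get $\dg{12,24,37,68,89}$. Deleting the point $5$ gives $Z_3$, a contradiction.
\end{proof}

\subsection*{Reduced diagrams}

Call a diagram \textbf{reduced} if $(g(N+1),g(N),\dots)$ is lexicographically minimal in its equivalence class. Such a diagram has no singletons. In the next two lemmas $\Gamma$ is reduced and not split, with $r\ge4$. In particular consecutive intervals meet.

\begin{lemma}
The following hold.
\begin{itemize}
\item[(R1)] If $j<r$ and $a_j-1$ is not an end, then $z_j\ge2$.
\item[(R2)] If $b_r=N$, then $x_{r-1}\ge2$, and $y_{r-2}$, $y_{r-1}$ are not both $1$.
\item[(R3)] If $a_1=1$, then we do not have $a_3=b_2=b_1+2$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case a failure lets us decrease the sequence. For (R1) apply $R_{I_j}$, and for the first part of (R2) apply $L_{I_r}$. For (R3), the moves $L_{I_1}$ and $R_{I_1+1}$ lower the start of $I_3$ and leave the later intervals unchanged.

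For the second part of (R2), put $a=a_r=b_{r-1}$, so that $b_{r-2}=a_{r-1}\le a-2$. The move $R_{I_r}$ adjoins $I'=[a-1,N-1]$ and shortens $I_{r-1}$ to $[a_{r-1},a-1]$. If $a_{r-1}<a-2$, then $R_{I'}$ discards $I_r$. If $a_{r-1}=a-2$, then $N-a$ applications of $L_{I'}$ shrink $I_r$ to a singleton, which we remove. Either way $g(N+1)$ drops.
\end{proof}

\begin{lemma}\label{lem:chain}
Suppose $2\le j\le r-2$, $z_{j-1},z_j\ge2$ and $y_j=1$, and let $b_{j-1}<c<b_j$. Then there is a core $\Gamma|S$ with $\min S=a_{j-1}-1$ and $\max S\le b_{j+2}+2$, in which $c$ is the only vertex strictly between $b_{j-1}$ and $b_j$.
\end{lemma}

\begin{proof}
By (R1) we have $z_{j+1}\ge2$. Put
\[T=\{a_{j-1}-1,\,a_{j-1},\,b_{j-1},\,c,\,b_j,\,b_{j+1}-1,\,b_{j+1},\,b_{j+2},\,b_{j+2}+1\}.\]
If $y_{j+1}\ge2$, then $T\cup\{b_{j+2}-1\}$ gives $Y_2$. If $y_{j+1}=1$, then $b_{j+2}<N$ by (R2), and $b_{j+2}+1$ is not an end by (R1). So $T\cup\{b_{j+2}+2\}$ gives $Y_3$.
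\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose $\KK$ is not empty, and choose a reduced $\Gamma\in\KK$. By Lemmas~\ref{lem:short} and~\ref{lem:three} we have $r\ge4$ and $a_r\ge b_1+2$. Thus $2\le h<r$, and $z_1,\dots,z_h\ge2$ by (R1).

\medskip\noindent\emph{Case 1: $a_{h+1}\ge b_1+2$.}
Suppose $y_h\ge2$. Then
\[S=\{a_1-1,\,a_h-1,\,b_1,\,b_1+1,\,b_h-1,\,b_h,\,b_{h+1}-1,\,b_{h+1},\,b_{h+1}+1\}\]
gives $C(4,4)$. By (K2) we have $r=h+1$, so $h\ge3$. The neighbors in $S$ of $a_{h-1}-1\notin S$ are the first four elements of $S$. Their entries sum to $-s-t$, which is also the last entry. So the last entry vanishes, contrary to (K2).

Suppose $y_h=1$ and $r\ge h+2$. Apply Lemma~\ref{lem:chain} with $j=h$. By (K2) we get $h=2$ and $a_1=1$. By (K3) the only possible choice of $c$ is $b_1+1$. This contradicts (R3).

Suppose $y_h=1$ and $r=h+1$, so that $h\ge3$. If $x_{h-1}=1$, then Lemma~\ref{lem:slide} leads to a short diagram. Otherwise the last three intervals contain the mirror image $(0;2,2,1,1,1;0)$ of $C(4,4)$. This core avoids $0$, contrary to (K2).

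\medskip
From now on $a_{h+1}=b_1+1$, and hence $r\ge h+2$. If $h\ge3$, then
\[\{a_1-1,\,a_{h-2},\,a_{h-1},\,a_h,\,b_{h-1}-1,\,b_{h-1},\,b_h-1,\,b_h,\,b_{h+1}-1,\,b_{h+1},\,b_{h+1}+1\}\]
gives $Y_4$ and avoids $N+1$. So $h=2$. Put
\[T=\{a_1-1,\,a_1,\,b_1,\,b_1+1,\,b_2\}.\]

\medskip\noindent\emph{Case 2: $a_4\le b_2$.}
The set $T\cup\{b_3-1,b_3,b_4,b_4+1\}$ gives $Y_1$. So $r=4$ and $b_4=N$ by (K2), and $x_3\ge2$ by (R2). Then $b_1+1<a_4-1<b_2$, contrary to (K3).

\medskip\noindent\emph{Case 3: $a_4>b_2$ and $x_2\ge2$.}
If $y_3\ge2$, then $T\cup\{b_1-1,b_3-1,b_3,b_4,b_4+1\}$ gives $Z_2$. If $y_3=1$, then $I_2,I_3,I_4$ contain the mirror image of $C(4,4)$, and this core avoids $0$.

\medskip\noindent\emph{Case 4: $a_4>b_2$, $x_2=1$ and $z_3\ge2$.}
Suppose $y_3=1$. For $r=4$, Lemma~\ref{lem:slide} leads to a short diagram. For $r\ge5$, Lemma~\ref{lem:chain} with $j=3$ gives a core avoiding $0$.

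So $y_3\ge2$, and $\{a_1-1,a_1,b_1,b_2,b_3-1,b_3,b_4-1,b_4,b_4+1\}$ gives $\Theta_7$. By (K2) we have $a_1=1$, $r=4$ and $b_4=N$. The vertex $b_2$ has the twin $b_2-1$, so the radical vector is a multiple of
\[(-1,-1,3,0,-2,-2,1,1,1).\]
Thus $a_1$ and $b_4$ have no twins, which means $x_1=1$ and $z_3=2$. Also $z_2=2$: otherwise $b_2+1$ lies outside the core, and the entries at its neighbors sum to $1$ or $2$. Writing $b=b_2$, we obtain
\[\Gamma=\dg{[1,2],[2,b],[3,b+2],[b+1,b+4]}.\]
The moves $L_{[3,b+2]}$, $L_{[4,b+3]}$, $R_{[2,b+2]}^2$ turn this into $C(b+1,4)$, a contradiction.

\medskip\noindent\emph{Case 5: $a_4>b_2$ and $x_2=z_3=1$.}
If $r=4$, repeat $L_{I_3}$ until $I_2$ is discarded or $I_4$ is a singleton. This contradicts Lemma~\ref{lem:three}, whether or not $\Gamma$ is reduced.

So $r\ge5$. If $x_4\ge2$, then $T\cup\{a_4,a_4+1,b_4,b_5,b_5+1\}$ gives $Z_3$. Hence $x_4=1$, and $b_5<N$ by (R2).

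Suppose $z_4\ge2$, and put $T'=T\cup\{b_4,b_5-1,b_5,b_5+1\}$. If $a_4=b_3$, then $T'\cup\{b_3-1,b_3\}$ gives $Y_5$. If $a_4<b_3$, then $T'\cup\{a_4,a_4+1\}$ gives $Y_6$. Both cores avoid $N+1$.

So $z_4=1$, and $a_4=b_2+1$ by (R1). Then $a_5-1=a_4$ is not an end, so by (R1) neither is $b_5+1$. The set $T\cup\{a_4,a_4+1,b_4,b_5,b_5+1,b_5+2\}$ therefore gives $Y_7$. By (K2) we get $N=b_5+1$ and $r=5$. Now $L_{I_5}$ and $L_{I_5+1}$ turn $\Gamma$ into
\[\dg{I_1,\,I_2,\,[a_3,b_3+2],\,[a_4+2,b_3+3]}.\]
This diagram has four intervals and $x_2=z_3=1$, so it is excluded by the argument for $r=4$.

\medskip
All cases are impossible, so $\KK$ is empty.
\end{proof}

\subsection*{Finitely many obstructions}

\begin{proof}[Proof of Theorem B]
Call a non-piecewise hereditary diagram \textbf{critical} if no equivalent diagram has a proper non-piecewise hereditary subdiagram. Every non-piecewise hereditary diagram leads to a critical one. So it suffices to show that there are only finitely many reduced critical diagrams $\Gamma$.

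The proofs of Proposition~\ref{prop:fork} and Corollary~\ref{cor:split} use piecewise heredity only to ensure that moves and deletions never lead to $\dg{12}\cdot F$, $\dg{12}\cdot G_2$, $\dg{12}\cdot H$ or their mirror images. Hence a split critical diagram is equivalent to one of these six. We may therefore assume that $\Gamma$ is not split.

We claim that $\Gamma$ has at most six pairwise disjoint intervals. Suppose it has seven, and let $I_{i+1}$ be the sixth of them. Then $r\ge h+4$ and $a_{i+1}>b_{h+3}+2$. For $r\ge h+4$, every branch of the preceding proof exhibits a core (possibly $Z_2$ or $Z_3$) on vertices at most $b_{h+3}+2$. Finding this core uses only that $\Gamma$ is reduced and not split.

Deleting the points of $I_i\cap I_{i+1}$ leaves a proper split subdiagram which still contains the core. This subdiagram is piecewise hereditary because $\Gamma$ is critical. So it is of quiver type by Corollary~\ref{cor:split}, contradicting (H2). The claim follows, and with it $f^7(0)=N+1$.

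We finish with a standard encoding of unit interval graphs. Choose successively real numbers $0=\xi_0<\dots<\xi_{N+1}$, with distinct fractional parts, such that $u$ and $v$ are neighbors exactly when $|\xi_u-\xi_v|<1$. Then $\xi_{N+1}<7$. List the integer parts of the $\xi_v$ in the order of their fractional parts. The resulting word in seven letters determines $\Gamma$, and deleting letters corresponds to deleting vertices.

No critical diagram is a proper subdiagram of another. So these words form an antichain for the subword order, and such an antichain is finite by Higman's lemma \cite{Hi}.
\end{proof}

\end{document}
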